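\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tg}{\tilde{\gamma}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Heat kernel measures on sub-Riemannian loop groups]{Quasi-invariance and
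singularity of heat kernel measures on sub-Riemannian path and loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a complete Cameron--Martin theorem for heat kernel measures on the path
and loop groups of an arbitrary connected Lie group with an arbitrary left
invariant Riemannian or sub-Riemannian metric. Every translate by a finite
energy element is either equivalent or singular to the original measure, and we
determine which. Quasi-invariance under all contractible finite energy loops
holds if and only if the metric is Riemannian and bi-invariant. The reason is
that, apart from a bi-invariant factor, the position of Brownian motion at one
time determines its entire history. In particular, quasi-invariance can fail
completely on Heisenberg-like groups with infinite-dimensional center.
\end{abstract}

\maketitle
\tableofcontents

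\section{Introduction}

We determine which finite energy translations preserve the class of a heat
kernel measure, elliptic or subelliptic, on a path or loop group. These measures
go back to Malliavin \cite{Mal}. Driver \cite{Dr} proved that they are
quasi-invariant when the underlying Lie group carries a bi-invariant Riemannian
metric, using the Ricci curvature computation of \cite{DL}. The measures exist
over general Lie groups \cite{CD}. However, Cecil \cite{Ce} showed that, for
unimodular groups with a left invariant Riemannian metric, the natural
finite-dimensional approximations have a uniform lower Ricci bound only in the
bi-invariant case.

The absence of a Ricci bound does not rule out quasi-invariance. Baudoin,
Gordina, and Melcher \cite{BGM} proved quasi-invariance for subelliptic heat
kernel measures on infinite-dimensional Heisenberg-like groups with
finite-dimensional commutator subgroup. They used the generalized
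curvature-dimension inequalities of \cite{BG}, and suggested that the method
should extend to other subelliptic settings. Driver, Eldredge, and Melcher
\cite{DEM} then proved smoothness of these measures, and asked in
\cite[Section 9]{DEM} about groups with infinite-dimensional center and groups of
higher step. Path and loop groups are natural examples in which infinitely many
directions are reached only through brackets. As far as we know, their
quasi-invariance problem has been open outside the bi-invariant case, even for
Riemannian metrics on $SU(2)$.

\subsection{Statement of results}

Let $K$ be a connected Lie group with Lie algebra $\kk$. Let $V\subset\kk$ be a
subspace which generates $\kk$, equipped with an inner product. We allow
$V=\kk$. Let $G$ be either the group of continuous paths $[0,1]\to K$ starting at
the identity $e$, or the subgroup of loops based at $e$. Let $G_{CM}\subset G$ be
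the subgroup of finite energy elements.

Let $\beta(t,\sigma)$ be the centered $V$-valued Gaussian field whose coordinates
are independent with covariance $(t\wedge t')\,r(\sigma,\sigma')$. Here
$r=\sigma\wedge\sigma'$ for paths and $r=\sigma\wedge\sigma'-\sigma\sigma'$ for
loops. Brownian motion on $G$ is defined by solving, for each $\sigma\in[0,1]$,
\begin{equation}\label{e.sde}
dg_t(\sigma)=g_t(\sigma)\circ\beta(dt,\sigma),\qquad g_0(\sigma)=e .
\end{equation}
Fix $T>0$. The heat kernel measure is $\nu_T=\mathrm{Law}(g_T)$.

Let $\bb$ be the largest ideal of $\kk$ which is contained in $V$ and whose
adjoint action preserves $V$ and is skew-symmetric on $V$. Let $B\subset K$ be the
corresponding connected Lie subgroup, and let $\beta^\perp$ be the component of
$\beta$ in $V\ominus\bb$. Our main results are proved in Section \ref{s.hk}.

\begin{itemize}
\item (Theorem \ref{t.qi}.) Let $k\in G_{CM}$. If $k$ is a path in $B$, or in the
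loop case a contractible loop in $B$, then the left and right translates of
$\nu_T$ by $k$ are equivalent to $\nu_T$. \emph{For every other $k$ they are
singular to $\nu_T$.}
\item (Corollary \ref{c.history}.) \emph{The whole field
$\{\beta^\perp(t,\sigma):t\le T,\ \sigma\le1\}$ is a measurable function of the
single path or loop $g_T$.}
\end{itemize}

The equivalence statement is an easy consequence of the bi-invariant theory; the
statements in italics are the new ones. They give the converse of Driver's
theorem (Corollary \ref{c.converse}). Typically $\bb=0$. This is so if $\kk$ is
simple and the metric is not a bi-invariant Riemannian one, and also if $K$ is a
Carnot group without Euclidean factor. Then no nontrivial element of $G_{CM}$
preserves the class of $\nu_T$, and $g_T$ determines $g_t$ for all $t\le T$. When
$K$ is the Heisenberg group, this shows that the theorems of \cite{BGM,DEM} do not
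extend to infinite-dimensional centers (Example \ref{ex.heis}).

\subsection{Discussion of proofs}

For each $\sigma$, think of $t\mapsto g_t(\sigma)$ as a hidden path of which we
see only the endpoint. If two functionals $F_1,F_2$ of the hidden path can be
observed for all $\sigma$, then their quadratic covariation in $\sigma$ reveals
$\Gamma(F_1,F_2)$, the inner product of their Malliavin gradients. So the
observable functionals form an algebra closed under $\Gamma$. For a bi-invariant
metric, the functions of the endpoint already form such an algebra. We must show
that for any other metric the algebra is large enough to see the hidden path at
intermediate times.

It suffices to do this in a quotient of $K$ on which bi-invariance fails
minimally. If that quotient is not semisimple, a direct computation works. In the
semisimple case we show that the spectrum of the Hessian of an observable
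functional is observable. Its Weyl asymptotics produce time integrals of a
non-smooth function of the hidden path. (For symmetric spaces we use the growth
rate of a development instead.) A Fourier transform turns these integrals into
smooth functionals which can be localized near one time. Their gradients span the
Cameron--Martin space, and a rigidity argument finishes this step. Finally,
covariations in $t$ between different values of $\sigma$ allow an induction on
$\dim V$.

Several of the ideas have precedents. Scheutzow \cite{Sch} recovered the past of a
stochastic delay equation from local fluctuations; see also the introduction of
\cite{HMS}. Stochastic calculus in the variable $\sigma$ is developed in
\cite{No2,DS}. Lemma \ref{l.hj} is modeled on the relation between algebras
closed under $\Gamma$ and singular Riemannian foliations; see \cite{MR}. The way
we use the Volterra structure of the Hessian comes from the theory of
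non-selfadjoint operators \cite{GK}. Lemma \ref{l.paths}(1) is a qualitative,
pathwise form of Norris' lemma \cite{No1}.

Section \ref{s.finite} contains the finite-dimensional facts that we need.
Section \ref{s.calc} sets up a differential calculus on the space of hidden
paths, and Section \ref{s.comp} studies algebras closed under $\Gamma$ for
minimal structures. The measure $\nu_T$ enters only in Section \ref{s.hk}.

\section{Left invariant structures on finite-dimensional Lie groups}
\label{s.finite}

In Sections \ref{s.finite}--\ref{s.comp} the group $K$ is simply connected. A dot
denotes the action of $K$ or $\kk$ on a finite-dimensional module, and $L^\circ$
denotes the annihilator of a subspace $L$.

\begin{nota}\label{n.a}
For an orthonormal basis $X_1,\dots,X_d$ of $V$, let
\[
a=\sum_{i=1}^dX_i\otimes X_i\in S^2\kk,\qquad \st=\{Z\in\kk:Z\cdot a=0\}.
\]
We also view elements of $S^2\kk$ as bilinear forms on $\kk^*$ and as maps
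$\kk^*\to\kk$. Let $M\subset S^2\kk$ be the submodule generated by $\kk\cdot a$.
For a continuous path $\gamma:[0,T]\to K$, let
\[
A_t=\Ad(\gamma_t)|_V,\qquad c_t=\gamma_t\cdot a=A_tA_t^*,\qquad
C_t=\int_0^tc_s\,ds .
\]
Objects attached to a second path $\tg$ carry a tilde.
\end{nota}

\subsection{The bi-invariant part and minimal structures}

By definition, $\bb$ is the largest ideal contained in $V\cap\st$. Since
$\ad\bb$ preserves $V\ominus\bb$ and maps it into $\bb$, we have
\begin{equation}\label{e.commute}
[\bb,V\ominus\bb]=0 .
\end{equation}
We call $a$ \emph{invariant} if $\st=\kk$. In that case $V$ is an ideal, so
$\bb=V=\kk$ and $\kk$ is of compact type.

The image of $a$ in a quotient of $\kk$ is again a structure of the kind
considered here. We call $(\kk,a)$ \emph{minimal} if $a$ is not invariant, but its
image in $\kk/\ii$ is invariant for every ideal $\ii\neq0$. Every non-invariant
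structure has a minimal quotient.

\begin{lem}\label{l.min}
Let $(\kk,a)$ be minimal, with $\kk$ semisimple.
\begin{enumerate}
\item No nonzero ideal annihilates a nonzero vector of $M$, and $\st$ contains no
nonzero ideal.
\item No element of $\kk$ acts with rank one on a submodule of $M$.
\item Suppose $[V,V]\subset\st$. Then there are $\epsilon\in\{1,i\}$ and a
Hermitian inner product on $\kk_{\mathbb C}$ for which all $\epsilon\ad v$,
$v\in V$, are Hermitian with symmetric spectrum. The largest eigenvalue has
constant multiplicity for $v$ outside a finite union $V_{\rm sing}$ of
submanifolds of $V$ of codimension at least two.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $M=\kk\cdot(\R a+M)$, so by complete reducibility $M$ has no nonzero
$\kk$-invariant vectors. If $\kk=\ii\oplus\mathfrak j$ with both ideals nonzero,
then the components of $a$ in $S^2\ii$ and $S^2\mathfrak j$ are invariant. Hence
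$M\subset\ii\otimes\mathfrak j$, which has no nonzero $\ii$-invariant vectors.
Finally, an ideal contained in $\st$ annihilates $M$, and $M\ne0$.

(2) Suppose some element has rank one on a submodule $M'$. Complexify, and
discard the simple factors which act trivially on $M'$. The elements of rank one
form a nonempty projective variety, invariant under the adjoint group. By Borel's
fixed point theorem, one of them is a root vector for the highest root $\theta$
of some simple factor. By $\mathfrak{sl}_2$ theory, exactly one weight of $M'$ is
positive on the coroot $\theta^\vee$, and its value there is $1$.

The weights of this simple factor on $M'$ lie in the root lattice. So every
nontrivial irreducible constituent has the weight zero, and hence also has a root
among its weights. All roots of that length are then weights, and one of them, say
$\alpha$, is positive on $\theta^\vee$. The root $-s_\theta\alpha$ has the same
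length and the same value on $\theta^\vee$, so it equals $\alpha$. Thus
$\alpha=\theta$, whose value on $\theta^\vee$ is $2$. This is a contradiction.

(3) Let $\mathfrak h$ be the span of $[V,V]$. Then $[\mathfrak h,V]\subset V$, so
$\mathfrak h$ is a subalgebra and $\kk=\mathfrak h+V$. The ideal
$\mathfrak h\cap V$ lies in $\st$, so it vanishes. Moreover, $\mathfrak h$ acts
faithfully on $V$ by skew-symmetric maps. Thus $\kk=\mathfrak h\oplus V$ is an
effective semisimple orthogonal symmetric Lie algebra, and so it is a direct sum
of irreducible ones \cite[Chapters V and VIII]{He}. The image of $a$ in each
summand is degenerate, hence not invariant. By minimality there is only one
summand.

Take $\epsilon=1$ if it is of noncompact type and $\epsilon=i$ if it is of compact
type. The nonzero eigenvalues of $\epsilon\ad v$ are the values of the restricted
roots at the conjugate of $v$ in the closed Weyl chamber. The restricted root
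system is irreducible, so in the open chamber the highest root is strictly larger
than the others. Let $V_{\rm sing}$ be the algebraic set of conjugates of points on
the walls. The walls have codimension one, and the orbit of a point on a wall has
smaller dimension than a regular orbit. So $V_{\rm sing}$ has codimension at least
two.
\end{proof}

\subsection{Sample paths of Brownian motion}

Let $g$ solve $dg=g\circ db$ with $g_0=e$, where $b$ is a Brownian motion on $V$
with variance parameter $\varkappa>0$. For a partition $\{t_j\}$ of $[0,T]$, put
$\Delta_j=\log(g_{t_j}^{-1}g_{t_{j+1}})$. It is standard that, along a suitable
deterministic sequence of partitions, almost surely and uniformly in $t$,
\begin{equation}\label{e.tvar}
\sum_{t_j<t}\Delta_j\to b_t,\qquad
\sum_{t_j<t}\Delta_j\otimes\Delta_j\to\varkappa\,t\,a .
\end{equation}
Fix a left invariant Riemannian metric on $K$. Call a path \emph{thin} if its
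graph in $[0,T]\times K$ has two-dimensional Hausdorff measure zero.

\begin{lem}\label{l.paths}
Almost surely, the following hold.
\begin{enumerate}
\item Let $L$ be any subspace of any finite-dimensional $K$-module, and let $D$ be
any absolutely continuous path in that module with $g_t^{-1}\cdot D_t\in L$ for
all $t$. Then $D$ takes values in the largest submodule contained in $L$.
\item The path $g$ is thin.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The increments of $x_t=g_t^{-1}\cdot D_t$ are
$-\Delta_j\cdot x_{t_j}+O(|\Delta_j|^2+|D_{t_{j+1}}-D_{t_j}|)$. For
$\ell\in L^\circ$, it follows from \eqref{e.tvar} that the quadratic variation of
$\ell(x_t)\equiv0$ equals $\varkappa\int_0^T\sum_i\ell(X_i\cdot x_t)^2dt$. So $x$
takes values in $\{x\in L:V\cdot x\subset L\}$. Now iterate, and use that $V$
generates $\kk$.

(2) Fix $\eta>0$. Call a dyadic subinterval $I$ of $[0,T]$ good if $|I|\le\eta$
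and $(\diam g(I))^2\le\eta|I|$. The rescaled increments of $g$ converge in law to
Euclidean Brownian motion, so short intervals are good with probability bounded
below. By Blumenthal's zero-one law, each fixed $t$ almost surely lies in a good
interval.

Cover $[0,T]$ by the maximal good intervals of generation at most $n$ and the
remaining intervals of generation $n$. The squared diameters of the pieces of the
graph over the former add up to at most $2\eta T$. Since
$\mathbb E(\diam g(I))^4\le C|I|^2$, the sum over the latter has expectation at
most $C\sum_I|I|\,\mathbb P(I\text{ remains})^{1/2}$. This tends to $0$ as
$n\to\infty$ by dominated convergence. Now let $\eta\to0$.
\end{proof}

\begin{lem}\label{l.polar}
Let $(\kk,a)$ be minimal, with $\kk$ semisimple. Fix $Z\notin\st$ and
$t_0\in(0,T)$. Almost surely,
\[
Z\cdot\int_{t_0}^tg_{t_0}^{-1}g_s\cdot a\,ds\neq0\qquad
\text{for all } t\in[0,T]\setminus\{t_0\}.
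\]
\end{lem}

\begin{proof}
Both processes $s\mapsto g_{t_0}^{-1}g_{t_0\pm s}$ have the law of $g$. So it
suffices to show that $Z\cdot(ta+U_t)\ne0$ for $0<t\le T$, where
$U_t=\int_0^t(g_s\cdot a-a)\,ds\in M$.

The diffusion $(g_t,U_t)$ on $K\times M$ satisfies the parabolic H\"ormander
condition. Indeed, the $X_i$ generate $\kk$, and their iterated brackets with the
drift at $(k,U)$ are the vectors $k\cdot X_{i_1}\cdots X_{i_n}\cdot a$, which span
$M$. By \cite{Ho} it has a density which is smooth on $(0,\infty)\times K\times M$.
By Lemma \ref{l.min}, $Z$ has rank at least two on $M$.

Fix $t_1>0$, and restrict to the event that $g$ stays in a given compact set up
to time $T$. On this event $Z\cdot(ta+U_t)$ is uniformly Lipschitz in $t$. For
each $t\in[t_1,T]$, its norm is at most $C\varepsilon$ with probability
$O(\varepsilon^2)$. A union bound over a grid of mesh $\varepsilon$ shows that the
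probability of a zero in $[t_1,T]$ is $O(\varepsilon)$, hence zero.
\end{proof}

\section{Differential calculus on path space}\label{s.calc}

This section is deterministic. Let $\cP=C([0,T],K)$ and $\cH=L^2([0,T],V)$.

\subsection{Shifts and smooth functionals}

For $\gamma\in\cP$ and $h\in\cH$, define
\begin{equation}\label{e.shift}
(\gamma\oplus h)_t=m_t\gamma_t,\qquad\text{where}\quad
\dot m_t=m_tA_th_t,\quad m_0=e .
\end{equation}
One checks directly that $(\gamma\oplus h)\oplus h'=\gamma\oplus(h+h')$. For a
Brownian path, this is the Cameron--Martin shift of the driving noise. In any
representation, with $y_t=\int_0^tA_sh_s\,ds$,
\begin{equation}\label{e.expand}
m_t=I+y_t+\int_0^ty_s\dot y_s\,ds+\cdots,\qquad
\log m_t=y_t+\frac12\int_0^t[y_s,\dot y_s]\,ds+\cdots .
\end{equation}
The first series converges for all $h$ in the complexification of $\cH$.

\begin{df}
Let $\cS$ be the algebra of functionals $F(\gamma)=f(\gamma_T,x_T)$, where $f$ is
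smooth and $x=(x^1,\dots,x^n)$ solves a triangular system
\[
x^j_t=\int_0^tf_j(\gamma_s,x^1_s,\dots,x^{j-1}_s)\,ds
\]
with smooth $f_j$. For $F\in\cS$, let $\nabla F(\gamma)\in\cH$ and $\Hess F(\gamma)$
be the gradient and Hessian at $0$ of the smooth function
$h\mapsto F(\gamma\oplus h)$. Let
$\Gamma(F_1,F_2)=\langle\nabla F_1,\nabla F_2\rangle_\cH$.
\end{df}

The algebra $\cS$ is closed under $\Gamma$. To see this, let $J_t$ be the
fundamental matrix of the linearized equation for $(y,\delta x)$. It is unipotent
and triangular, so the entries of $J_t$ and $J_t^{-1}$ may be appended to $x$. We
have $\nabla F(\gamma)_s=A_s^*p_s$, where $p_s$ is the restriction of
$df\circ J_TJ_s^{-1}$ to $\kk$. Therefore
$\Gamma(F_1,F_2)=\int_0^Tc_s(p^1_s,p^2_s)\,ds$ lies in $\cS$.

Left multiplication of paths by a fixed element of $K$ commutes with $\oplus$. So
it preserves $\cS$ and commutes with $\Gamma$.

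If $F=f(\gamma_T)$, and $\xi\in\kk^*$ is the right trivialized differential of $f$
at $\gamma_T$, then $\nabla F(\gamma)=A^*\xi$. For two such \emph{endpoint
functions}, $\Gamma(F_1,F_2)=C_T(\xi_1,\xi_2)$.

We will also need variations which are not shifts. Let
$\cK=L^2([0,T],dt+\delta_T;\kk)$. For $F\in\cS$ and small continuous
$y:[0,T]\to\kk$,
\begin{equation}\label{e.dF}
F(e^y\gamma)=F(\gamma)+\langle dF(\gamma),y\rangle+O(\|y\|_\infty^2),
\end{equation}
uniformly for $\gamma$ with values in a compact set. Here $dF:\cP\to\cK^*$ is
continuous. Viewing $(s,t)\mapsto C_{s\wedge t}$ as an element
$\mathbf C(\gamma)$ of $\cK\otimes\cK$, we have
\begin{equation}\label{e.gamma}
\Gamma(F_1,F_2)=\langle dF_1\otimes dF_2,\mathbf C\rangle .
\end{equation}

\subsection{Algebras closed under $\Gamma$}

\begin{df}
A \emph{$\Gamma$-algebra} is a subalgebra $\cF\subset\cS$ which contains the
endpoint functions and is closed under $\Gamma$. We write $\gamma\sim_\cF\tg$ if
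$F(\gamma)=F(\tg)$ for all $F\in\cF$.
\end{df}

Every right invariant one-form on $K$ is a finite sum of terms $f_1\,df_2$. So a
$\Gamma$-algebra is stable under $F\mapsto\langle\nabla F,A^*\xi\rangle$ for each
$\xi\in\kk^*$, and it contains the entries of $C_T$.

\begin{lem}\label{l.hj}
Let $\cF$ be a $\Gamma$-algebra and $F,F_1,F_2\in\cF$. Then the Taylor
coefficients at $z=0$ of $F_1(\gamma\oplus z\nabla F(\gamma))$, as functions of
$\gamma$, belong to $\cF$. So do the functions
$\langle\nabla F_1,(\Hess F)^j\nabla F_2\rangle$ for $j\ge0$.
\end{lem}

\begin{proof}
Pull all functions back to $\cH$ by $h\mapsto\gamma\oplus h$. For small $z$, the
map $\Phi_z(h)=h+z\nabla F(h)$ is a diffeomorphism near $0$. Put
\[
u_z=\big(F+\tfrac z2\Gamma(F,F)\big)\circ\Phi_z^{-1},\qquad
F_{l,z}=F_l\circ\Phi_z^{-1}\quad(l=1,2).
\]
The chain rule gives $(\nabla u_z)\circ\Phi_z=\nabla F$, and then
\[
\partial_zu_z=-\tfrac12\Gamma(u_z,u_z),\qquad
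\partial_zF_{l,z}=-\Gamma(u_z,F_{l,z}).
\]
So the Taylor coefficients of $F_{l,z}$ are universal expressions in $F$, $F_l$,
and $\Gamma$. Thus composition with $\Phi_z^{-1}$ acts on the formal power series
$\cS[[z]]$ as an operator of the form $\mathrm{id}+O(z)$ which preserves
$\cF[[z]]$. Its inverse, which is composition with $\Phi_z$, is given by a Neumann
series and so also preserves $\cF[[z]]$. This is the first claim. The second
follows from
\[
\Gamma(F_{1,z},F_{2,z})\circ\Phi_z
=\langle\nabla F_1,(I+z\Hess F)^{-2}\nabla F_2\rangle .\qedhere
\]
\end{proof}

\begin{cor}\label{c.lines}
Let $\gamma\sim_\cF\tg$, let $F\in\cF$, and let $\rho$ be a finite-dimensional
representation of $K$. Then $\gamma\oplus z\nabla F(\gamma)$ and
$\tg\oplus z\nabla F(\tg)$ have the same $\rho(m_T)$ and the same $C_T$. The
equalities hold for all $z\in\mathbb C$, as identities between entire functions.
\end{cor}

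\begin{proof}
The functions are entire by \eqref{e.expand}. They have the same Taylor
coefficients by Lemma \ref{l.hj}, since $\gamma_T=\tg_T$.
\end{proof}

\section{Computations for minimal structures}\label{s.comp}

Throughout this section, $(\kk,a)$ is minimal and $\cF$ is a $\Gamma$-algebra. Our
aim is to extract from $\cF$ a nonconstant function of $\gamma_t$ for every $t$.
The first subsection treats non-semisimple $\kk$, and the other three treat
semisimple $\kk$.

\subsection{Lie algebras with an abelian ideal}

\begin{prop}\label{p.abelian}
Suppose $\kk$ is not semisimple. There is a nonconstant smooth vector-valued
function $f$ on $K$, depending only on $(\kk,a)$, such that $\gamma\sim_\cF\tg$
implies $f(\gamma_t)=f(\tg_t)$ for all $t$.
\end{prop}

\begin{proof}
Let $\ii$ be a minimal nonzero abelian ideal. The image $\bar a$ of $a$ in
$\bar\kk=\kk/\ii$ is invariant, so it is nondegenerate and $\bar\kk$ is of compact
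type. We use Corollary \ref{c.lines} for endpoint functions, for which
\eqref{e.shift} reads $\dot m=z\,m\,c_t\xi$. If $\xi\in\ii^\circ=\bar\kk^*$, then
$c_t\xi\equiv\bar a\xi$ modulo $\ii$.

We also use the following remark. If $\zeta$ is a semisimple operator, $u$ is
continuous, and $\int_0^Te^{zt\zeta}u_t\,dt=0$ for all $z$, then all moments of
$\zeta u_t$ vanish, and so $\zeta u_t\equiv0$.

\emph{Case 1: $\ii$ is not central.} Then $\ii$ is a nontrivial irreducible module
over the reductive algebra $\bar\kk$. Hence $H^2(\bar\kk,\ii)=0$ by \cite{HS}, and
$\kk=\bar\kk\ltimes\ii$. Every element of $\bar\kk$ acts semisimply on $\ii$, by
compactness for $[\bar\kk,\bar\kk]$ and by Schur's lemma for the center. Choose
$\xi\in\ii^\circ$ so that $\zeta=\bar a\xi$ acts nontrivially, and write
$(k\cdot a)\xi=\zeta+\mu(k)$ with $\mu(k)\in\ii$.

In the affine representation on $\ii\oplus\R$, the translation part of $m_T$ is
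$z\int_0^Te^{zt\zeta}\mu(\gamma_t)\,dt$. By the remark we may take
$f=\zeta\cdot\mu$. It is not constant, because $f(\exp x)-f(e)=-\zeta^2\cdot x$
for $x\in\ii$.

\emph{Case 2: $\ii$ is central and $\kk$ is reductive.} Then $\kk$ is of compact
type. Since $a\ii^\circ+\ii=\kk$, there is $\xi\in\ii^\circ$ with
$\zeta=a\xi\notin\st$. Now $\Ad(m_t)=e^{zt\ad\zeta}$, so the shifted path has
$C_T=\int_0^Te^{zt\zeta}\cdot c_t\,dt$. By the remark we may take
$f(k)=\zeta\cdot(k\cdot a)$. It is not constant, because $\zeta^2\cdot a\ne0$.

\emph{Case 3: $\ii$ is central and $\kk$ is not reductive.} The radical
$\mathfrak r$ is the preimage of the center of $\bar\kk$. A Levi factor acts
trivially on $\ii$ and on $\mathfrak r/\ii$, so it commutes with $\mathfrak r$.
Thus $\mathfrak r$ is a quotient of $\kk$ which is nilpotent and nonabelian, hence
not of compact type. By minimality $\kk=\mathfrak r$, and $[\kk,\kk]=\ii$.

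Let $x_t\in\bar\kk$ be the image of $\log\gamma_t$, and fix $\xi\notin\ii^\circ$.
The image of $c_t\xi$ in $\bar\kk$ is $v+Lx_t$, where $v$ is constant and
$Lx=\bar a\,\xi([x,\cdot\,])$. The map $L$ is nonzero, and it is skew-symmetric for
the inner product on $\bar\kk$. Under the shift in the direction $A^*\xi$, the
derivative of $x_t$ is $\int_0^t(v+Lx_s)\,ds$. Applying
$F\mapsto\langle\nabla F,A^*\xi\rangle$ to $x_T$ a total of $j+1$ times, we find
that the components of
\[
L^{j+1}\int_0^T(T-t)^jx_t\,dt
\]
belong to $\cF$. As $L$ is semisimple, $Lx_t$ and $L\tilde x_t$ have the same
moments, so they coincide.
\end{proof}

\subsection{High energy asymptotics}

For the rest of this section, $\kk$ is semisimple. For $\Lambda\in(S^2\kk)^*$ and
$C\in S^2\kk$, define $\Lambda\diamond C\in\kk^*$ by
$\langle\Lambda\diamond C,Z\rangle=\langle\Lambda,Z\cdot C\rangle$. Define a
seminorm on $\kk^*$ by
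\[
\varphi(q)=
\begin{cases}
\text{the trace norm of the matrix }\big(q([X_i,X_j])\big)_{i,j}
 &\text{if }[V,V]\not\subset\st,\\
\text{the largest eigenvalue of }\epsilon\ad(aq)
 &\text{if }[V,V]\subset\st,
\end{cases}
\]
with $\epsilon$ as in Lemma \ref{l.min}. In both cases
\begin{equation}\label{e.nonzero}
\varphi\text{ does not vanish identically on }\st^\circ .
\end{equation}
In the second case this is because $V\not\subset\st$.

\begin{prop}\label{p.weyl}
If $\gamma,\tg$ are thin and $\gamma\sim_\cF\tg$, then for all $\xi$ and $\Lambda$
the integral
\[
I_\gamma(\xi,\Lambda)
=\int_0^T\varphi\big(\Ad(\gamma_t)^*(\xi+\Lambda\diamond C_t)\big)\,dt
\]
equals $I_{\tg}(\xi,\Lambda)$.
\end{prop}

\begin{proof}
Recall that $\gamma_T=\tg_T$ and $C_T=\tilde C_T$. Let
$F=f(\gamma_T)-\langle\Lambda,C_T\rangle\in\cF$, where $f$ is chosen to have
differential $\xi+\Lambda\diamond C_T$ at the common endpoint. Put
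$p_t=\xi+\Lambda\diamond C_t$. By \eqref{e.expand},
\[
F(\gamma\oplus h)=F(\gamma)+\int_0^Tp_s(\dot y_s)\,ds
+\int_0^TQ_s(y_s,\dot y_s)\,ds+O(\|h\|^3),
\]
where $Q_s$ is a continuous family of bilinear forms on $\kk$ with
\begin{equation}\label{e.skew}
Q_s(u,v)-Q_s(v,u)=p_s([u,v]).
\end{equation}
The same formulas hold at $\tg$.

\emph{Case 1: $[V,V]\not\subset\st$.} Let $H=\Hess F(\gamma)$, a Hilbert--Schmidt
operator. We first show that $H$ and $\tilde H$ have the same nonzero eigenvalues,
with multiplicities. We have
\[
\langle Hh,h'\rangle=\iint_{r<s}
\big(Q_s(A_rh_r,A_sh'_s)+Q_s(A_rh'_r,A_sh_s)\big)\,dr\,ds .
\]
If $h$ is orthogonal to $A^*\kk^*$, that is, if $\int_0^TA_rh_r\,dr=0$, then the
first integral over $r<s$ equals minus the integral over $r>s$. So for such $h$,
the value $(Hh)_t$ is the integral of $h$ over $[t,T]$ against a bounded kernel.
By Gronwall's lemma, no such $h$ is an eigenvector with nonzero eigenvalue.

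Hence $H$ vanishes on the orthogonal complement of the cyclic subspace generated
by $A^*\kk^*$, and likewise for $\tilde H$. By Lemma \ref{l.hj}, the moments
$\langle A^*\xi_1,H^jA^*\xi_2\rangle$ are the same for both paths. So the
restrictions of $H$ and $\tilde H$ to their cyclic subspaces are unitarily
equivalent.

It remains to prove that the singular values of $H$ satisfy
\begin{equation}\label{e.weyl}
\lim_{j\to\infty}j\,s_j(H)=\pi^{-1}I_\gamma(\xi,\Lambda).
\end{equation}
The singular values of the integration operator are $O(1/j)$. So replacing $A$
and $Q$ by step functions within distance $\eta$ changes $H$ by an operator with
$s_j\le C\eta/j$. By Ky Fan's inequality, it suffices to find the asymptotics for
step functions.

In that case $H$ differs by an operator of finite rank from a direct sum over the
steps. The summands have kernels $\frac12\operatorname{sgn}(s-r)\,\Omega$, where
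$\Omega$ is the constant skew-symmetric matrix of the form
$Q(Au,Av)-Q(Av,Au)$ on $V$. On an interval of length $\ell$, the kernel
$\frac12\operatorname{sgn}(s-r)$ has eigenvalues $\ell/(i\pi(2n+1))$,
$n\in\mathbb Z$. So the number of singular values of the summand which exceed
$\varepsilon$ is asymptotic to $\ell\|\Omega\|_{\rm tr}/(\pi\varepsilon)$. Summing
over the steps and using \eqref{e.skew} gives \eqref{e.weyl}.

\emph{Case 2: $[V,V]\subset\st$.} Let $h=\nabla F(\gamma)$, so that
$h_t=a\Ad(\gamma_t)^*p_t$. Fix $\Lambda$. The set of $\xi$ for which $h$ meets
$V_{\rm sing}$ is the image under a smooth map of
\[
\{(\gamma_t,C_t):t\in[0,T]\}\times a^{-1}(V_{\rm sing}).
\]
The first factor has two-dimensional Hausdorff measure zero, because $\gamma$ is
thin and $C$ is Lipschitz. The second is a finite union of submanifolds of $\kk^*$
of codimension at least two. So this set of $\xi$ is Lebesgue null. As $I_\gamma$
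and $I_{\tg}$ are continuous, we may assume that both $h$ and $\tilde h$ avoid
$V_{\rm sing}$.

By Corollary \ref{c.lines} with $\rho=\Ad$ and $z=\epsilon s$, it is enough to show
that the solution of $\dot m=s\,m\,\epsilon\ad(A_th_t)$, $m_0=I$, satisfies
\begin{equation}\label{e.growth}
\lim_{s\to+\infty}s^{-1}\log\|m_T\|=I_\gamma(\xi,\Lambda).
\end{equation}
Let $\lambda_t$ be the largest eigenvalue of $\epsilon\ad h_t$. By Lemma
\ref{l.min}(3), in a continuously moving basis the matrix $\epsilon\ad(A_th_t)$
has the block form $\operatorname{diag}(\lambda_tI,S_t)$. Here $S_t$ is Hermitian
and $S_t\le\lambda_t-\delta$ for some $\delta>0$.

Given $\eta>0$, approximate this basis by a smooth one. For large $s$, each row
$x=(x_1,x_2)$ of $m$ then solves
$\dot x=s\,x\,(\operatorname{diag}(\lambda_tI,S_t)+E_t)$ with $\|E_t\|\le\eta$.
If $2\eta\le\delta$, it follows that
\[
\frac d{dt}|x|^2\le2s(\lambda_t+\eta)|x|^2,\qquad
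\frac d{dt}\big(|x_1|^2-|x_2|^2\big)\ge2s(\lambda_t-\eta)\big(|x_1|^2-|x_2|^2\big).
\]
Apply the second inequality to a solution with $x_2(0)=0$, and let $\eta\to0$.
Since $\int_0^T\lambda_t\,dt=I_\gamma(\xi,\Lambda)$, this proves \eqref{e.growth}.
\end{proof}

\subsection{Localization in time}

Let $\hat\varphi$ be the real tempered distribution on $\kk$ whose Fourier
transform is $\varphi$. Formally, $\varphi(q)=\langle\hat\varphi(Z),e^{iq(Z)}\rangle$.
For $\chi\in C_c^\infty(\kk\times S^2\kk)$, let
\begin{equation}\label{e.Fchi}
F_\chi(\gamma)=\int_0^T\Big\langle\hat\varphi(Z),\,
\chi\big(\Ad(\gamma_t)Z,\ (\Ad(\gamma_t)Z)\cdot C_t\big)\Big\rangle\,dt .
\end{equation}
The integrand is a smooth function of $(\gamma_t,C_t)$, so $F_\chi\in\cS$. Write
$\chi(Y,U)=\int\check\chi(\xi,\Lambda)e^{i\xi(Y)+i\Lambda(U)}\,d\xi\,d\Lambda$, with
$\check\chi$ a Schwartz function. Then
\begin{equation}\label{e.fourier}
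F_\chi(\gamma)=\int\check\chi(\xi,\Lambda)\,I_\gamma(\xi,\Lambda)\,d\xi\,d\Lambda .
\end{equation}

\begin{prop}\label{p.dense}
For almost every Brownian path $\gamma$, the gradients $\nabla F_\chi(\gamma)$ are
dense in $\cH$.
\end{prop}

\begin{proof}
There exists $Z_0\in\supp\hat\varphi\setminus\st$. Otherwise, for $q\in\st^\circ$
we would have $q(Z)^n\hat\varphi=0$ for large $n$. Then $\varphi(sq)=|s|\varphi(q)$
would be a polynomial in $s$, contradicting \eqref{e.nonzero}. Assume that
$\gamma$ satisfies Lemma \ref{l.paths}(1), and Lemma \ref{l.polar} for $Z_0$ and
all rational $t_0\in(0,T)$.

Let $h$ be orthogonal to every $\nabla F_\chi(\gamma)$. The derivative of $C_t$ in
the direction $h$ is
\[
D_t=\int_0^ty_s\cdot c_s\,ds\in M .
\]
We claim that for each rational $t_0\in(0,T)$,
\begin{equation}\label{e.parallel}
Z_0\cdot(\gamma_{t_0}^{-1}\cdot D_{t_0})\in\R\,Z_0\cdot a .
\end{equation}

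Left translating $\gamma$, or subtracting a constant from $C_t$, changes
\eqref{e.Fchi} only by an invertible linear substitution in $\chi$. So to prove the
claim we may assume that $\gamma_{t_0}=e$ and $C_t=\int_{t_0}^tc_s\,ds$, where $D$
is transformed by the left translation only. The function $C_t/(t-t_0)$ extends
continuously to $[0,T]$, with value $a$ at $t_0$. By Lemma \ref{l.polar}, none of
its values is annihilated by $Z_0$. Hence there are a neighborhood $\mathcal U$ of
$Z_0$ and $\delta>0$ such that
\begin{equation}\label{e.sep}
|Y\cdot C_t|\ge\delta|t-t_0|\qquad\text{for all }Y\in\mathcal U,\ t\in[0,T].
\end{equation}

Take $\chi(Y,U)=\chi_0(Y)\psi(U/\varepsilon)$, with
$\chi_0\in C_c^\infty(\mathcal U)$ and $\psi\in C_c^\infty(S^2\kk)$. With
$Z_t=\Ad(\gamma_t)Z$, the equation $\langle\nabla F_\chi,h\rangle=0$ reads
\begin{multline*}
0=\int_0^T\Big\langle\hat\varphi(Z),\
d\chi_0(Z_t)\big([y_t,Z_t]\big)\,\psi\Big(\frac{Z_t\cdot C_t}{\varepsilon}\Big)\\
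+\frac1\varepsilon\,\chi_0(Z_t)\,d\psi\Big(\frac{Z_t\cdot C_t}{\varepsilon}\Big)
\big([y_t,Z_t]\cdot C_t+Z_t\cdot D_t\big)\Big\rangle\,dt .
\end{multline*}
By \eqref{e.sep}, only times $t=t_0+\varepsilon\tau$ with $\tau$ in a fixed bounded
set contribute. For these, $C_t/\varepsilon\to\tau a$ uniformly as
$\varepsilon\to0$. After the substitution $dt=\varepsilon\,d\tau$, the test
functions of $Z$ therefore converge in $C_c^\infty$, and only the term containing
$D_t$ survives. We obtain $\langle\hat\varphi,\chi_0w\rangle=0$, where
\[
w(Z)=\int_\R d\psi(\tau Z\cdot a)(Z\cdot D_{t_0})\,d\tau
\]
is smooth on $\mathcal U$. Since $\chi_0$ is arbitrary and
$Z_0\in\supp\hat\varphi$, we have $w(Z_0)=0$.

If \eqref{e.parallel} failed, there would be a linear form $\ell$ with
$\ell(Z_0\cdot a)=0$ and $\ell(Z_0\cdot D_{t_0})=1$. Taking $\psi=\ell\psi_0$, with
$\psi_0\ge0$ and $\psi_0(0)=1$, would give
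$w(Z_0)=\int\psi_0(\tau Z_0\cdot a)\,d\tau>0$. This proves the claim.

By continuity, \eqref{e.parallel} holds for all $t_0\in[0,T]$. By Lemma
\ref{l.paths}(1), $D$ takes values in a submodule $M'\subset M$ on which $Z_0$ has
rank at most one. By Lemma \ref{l.min}(2), $Z_0$ annihilates $M'$. The annihilator
of $M'$ is an ideal, so $M'=0$ by Lemma \ref{l.min}(1).

Thus $y_t\cdot c_t=0$, that is, $\Ad(\gamma_t)^{-1}y_t\in\st$ for all $t$. By Lemma
\ref{l.paths}(1) again, $y$ takes values in an ideal contained in $\st$. Hence
$y=0$, and so $h=0$.
\end{proof}

\subsection{Rigidity}

We now pass from the infinitesimal statement above to a global one.

\begin{prop}\label{p.rigid}
Suppose that $\gamma_0=e$, that $\gamma\sim_\cF\tg$, and that
$\{\nabla F(\gamma):F\in\cF\}$ is dense in $\cH$. Then $c_t=\tilde c_t$ for all $t$.
\end{prop}

\begin{proof}
Since $\cF$ is closed under $\Gamma$, the rule
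$\nabla F(\gamma)\mapsto\nabla F(\tg)$ extends to a linear isometry
$O:\cH\to\cH$. By Corollary \ref{c.lines} and continuity, for every $h\in\cH$ the
paths $\gamma\oplus h$ and $\tg\oplus Oh$ have the same $C_T$ and the same endpoint
in $\Ad(K)$. We will show that $O$ commutes with multiplication by scalar
functions of $t$.

\emph{Step 1. There are $h_n\in\cH$ such that $w^n=\gamma\oplus h_n\to e$
uniformly.} Take a fine partition $\{t_j\}$. By Chow's theorem, $e$ is joined to
$\gamma_{t_j}\gamma_{t_{j+1}}^{-1}$ by a curve of small diameter tangent to the
left invariant distribution $\Ad(\gamma_{t_j})V$. Run its control in a very short
time just after $t_j$, and use the zero control on the rest of $[t_j,t_{j+1}]$.
Then $m_t$ in \eqref{e.shift} is uniformly close to $\gamma_t^{-1}$.

\emph{Step 2. Put $\tilde w^n=\tg\oplus Oh_n$. Then $\tilde w^n\cdot a\to a$ in
$L^1$.} We know that $\int_0^T\tilde w^n_t\cdot a\,dt\to Ta$. The orbit $K\cdot a$
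is closed. Indeed, if $k\cdot a$ is bounded, then so is $\Ad(k)|_V$, and hence so
is $\Ad(k)$; and $\Ad(K)$ is closed in $SL(\kk)$.

For positive definite $\Lambda$, the function $\langle\Lambda,\cdot\rangle$
therefore attains its minimum on $K\cdot a$. The minimum value is concave in
$\Lambda$, and where it is differentiable the minimizer is unique. After moving
$\Lambda$ by an element of $K$, we may assume that the unique minimizer is $a$.
Then for every $\eta>0$ there is $C_\eta$ with
$|c-a|\le\eta+C_\eta\langle\Lambda,c-a\rangle$ on $K\cdot a$. Integrating in $t$
proves the claim.

Consequently, there are measurable maps $o^n:[0,T]\to O(V)$ such that
$\Ad(\tilde w^n)|_V-o^n\to0$ in $L^2$. Along a subsequence, the isometries $o^nO$
converge in the weak operator topology to a contraction $U$ of $\cH$.

\emph{Step 3. $U=I$.} For $u\in L^1([0,T],\kk)$, let $\mathcal E(u)$ be the value
at time $T$ of the solution of $\dot m=m\ad u$, $m_0=I$. The map $\mathcal E$ is
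sequentially continuous for the weak topology of $L^1$. Comparing the endpoints of
$w^n\oplus h$ and $\tilde w^n\oplus Oh$ gives
$\mathcal E(\Ad(w^n)h)=\mathcal E(\Ad(\tilde w^n)Oh)$. Hence
$\mathcal E(h)=\mathcal E(Uh)$ for all $h\in\cH$.

Now expand this identity using \eqref{e.expand}. The first order term says that
$U^*$ fixes the constant functions. So does $U$, as it is a contraction. The
second order term says that $U^*H_\xi U=H_\xi$ for all $\xi\in\kk^*$. Here
$H_\xi=\mathcal J\otimes\Omega_\xi$, where $\mathcal J$ has kernel
$\frac12\operatorname{sgn}(s-r)$ and $\langle\Omega_\xi u,v\rangle=\xi([u,v])$.

Comparing Hilbert--Schmidt norms, we get $\|U^*H_\xi\|_2=\|H_\xi\|_2$. So
$UU^*H_\xi=H_\xi$, and therefore $UH_\xi=UU^*H_\xi U=H_\xi U$. Thus $U$ fixes
$\mathcal J^j1\otimes\Omega_\xi^jv$ for all $j\ge0$ and $v\in V$. Now
$\mathcal J^j1$ is a polynomial of degree $j$, and $\Omega_\xi$ is invertible on
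its range. These ranges span $V$, because $\kk$ has trivial center. Hence $U=I$.

\emph{Step 4.} Isometries which converge weakly to $I$ converge strongly. So $O$
is the strong limit of the multiplication operators $(o^n)^{-1}$, and it commutes
with multiplication by $1_{[0,t]}$. Since $OA^*\xi=\tilde A^*\xi$,
\[
C_t(\xi,\xi)=\|1_{[0,t]}A^*\xi\|^2=\|1_{[0,t]}\tilde A^*\xi\|^2=\tilde C_t(\xi,\xi)
\]
for all $t$ and $\xi$. Differentiating in $t$ completes the proof.
\end{proof}

\section{Heat kernel measure on $G$ and a Cameron--Martin theorem}\label{s.hk}

We now return to the process \eqref{e.sde}. We show that $g_T$ gives rise to a
$\Gamma$-algebra, use Section \ref{s.comp} to recover the history of the process,
and deduce the main theorem.

\subsection{Brownian motion on $G$}

We realize $\beta$ on the canonical space $C([0,T]\times[0,1],V)$, with elements
$\omega$. By Kolmogorov's criterion, $g_t(\sigma)$ has a jointly continuous
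version; see \cite{Mal,Dr,CD}. Degeneracy of the noise plays no role in this. For
each $\sigma\in(0,1)$, the path $g(\sigma)\in\cP$ is a Brownian motion as in
Section \ref{s.finite}, with $\varkappa=r(\sigma,\sigma)$. Along a suitable
sequence of partitions, almost surely, \eqref{e.tvar} holds for all rational
$\sigma\in(0,1)$, and
\begin{equation}\label{e.cross}
\sum_{t_j<t}\Delta_j(\sigma)\otimes\Delta_j(\sigma_0)\to r(\sigma,\sigma_0)\,t\,a
\end{equation}
for all rational $\sigma,\sigma_0\in(0,1)$. The next lemma computes covariations
in the other variable.

\begin{lem}\label{l.qv}
Let $K$ be simply connected. Almost surely, the following holds simultaneously
for all finite energy paths $k$ in $K$, all $F_1,F_2\in\cS$, and all $\sigma_1<1$.
With $\gamma(\sigma)=k(\sigma)g(\sigma)$, the dyadic quadratic covariation of
$F_1(\gamma(\sigma))$ and $F_2(\gamma(\sigma))$ over $[0,\sigma_1]$ equals
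\[
\int_0^{\sigma_1}\Gamma(F_1,F_2)(\gamma(\sigma))\,d\sigma .
\]
\end{lem}

\begin{proof}
We work on a fixed compact subinterval of $[0,1)$. Let $\sigma<\sigma'$ be
consecutive dyadic points at distance $\delta$. Then
\[
\beta(t,\sigma')-\beta(t,\sigma)=\theta\beta(t,\sigma)+W_t ,
\]
where $\theta=O(\delta)$ is deterministic, and $W$ is a Brownian motion with
variance parameter $\delta+O(\delta^2)$. Moreover, $W$ is independent of the
$\sigma$-field $\mathcal G_\sigma$ generated by $\{\beta(\cdot,s):s\le\sigma\}$.

The process $m_t=g_t(\sigma')g_t(\sigma)^{-1}$ solves
\[
dm=m\Ad(g_t(\sigma))\circ\big(\theta\beta(dt,\sigma)+dW_t\big).
\]
Work in a representation which is faithful on $\kk$. There
$\sup_t\|g_t(\sigma)^{\pm1}\|$ has moments of all orders, uniformly in $\sigma$.
The Burkholder--Davis--Gundy inequality gives
\[
m_t=I+U_t+R_t,\qquad U_t=\int_0^t\Ad(g_s(\sigma))\,dW_s,
\]
where $\sup_t|U_t|=O(\delta^{1/2})$ and $\sup_t|R_t|=O(\delta)$ in every $L^p$,
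$p<\infty$. By Borel--Cantelli, almost surely
\[
\|U\|_\infty=O(\delta^{0.45}),\qquad \|\log m-U\|_\infty=O(\delta^{0.9}),
\]
uniformly over all dyadic intervals.

In the Hilbert space $\cK\otimes\cK$ we have
$\mathbb E[U\otimes U\,|\,\mathcal G_\sigma]=(\delta+O(\delta^2))\,\mathbf C(g(\sigma))$.
The partial sums of the centered terms form a martingale with $L^2$-norm
$O(\delta^{1/2})$. By Doob's inequality and Borel--Cantelli, almost surely
\begin{equation}\label{e.UU}
\sum_{\sigma<\sigma_1}U\otimes U\to\int_0^{\sigma_1}\mathbf C(g(\sigma))\,d\sigma
\end{equation}
uniformly in $\sigma_1$. In the same way, $\sum\|U\|_\cK^2$ stays bounded. The
exceptional set so far does not depend on $k$, $F_1$, or $F_2$.

Let $\delta k=\log(k(\sigma')k(\sigma)^{-1})$. Then $\sum|\delta k|^2\to0$, because
$k$ has finite energy. By \eqref{e.dF},
\[
F_l(\gamma(\sigma'))-F_l(\gamma(\sigma))
=\langle dF_l(\gamma(\sigma)),\Ad(k(\sigma))U\rangle+O(\delta^{0.9}+|\delta k|).
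\]
The sum of the squared errors tends to zero. Approximate the continuous functions
$\sigma\mapsto\Ad(k(\sigma))^*dF_l(\gamma(\sigma))\in\cK^*$ by step functions. The
result then follows from \eqref{e.UU} and \eqref{e.gamma}.
\end{proof}

\subsection{Recovery of the history}

\begin{df}
A triple $(\omega,\tilde\omega,k)$ is \emph{matched} if $k$ is a finite energy
path in $K$ starting at $e$ and $g_T(\omega)=k\,g_T(\tilde\omega)$. We then write
\[
\gamma_t(\sigma)=g_t(\sigma)(\omega),\qquad
\tg_t(\sigma)=k(\sigma)g_t(\sigma)(\tilde\omega),\qquad
n_t(\sigma)=\gamma_t(\sigma)^{-1}\tg_t(\sigma).
\]
A property holds for \emph{typical} matched triples if there is a set $\Omega_0$
of full measure such that it holds for every matched triple with
$\omega,\tilde\omega\in\Omega_0$.
\end{df}

\begin{prop}\label{p.seed}
Let $K$ be simply connected, and suppose that $a$ is not invariant. There is a
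closed subgroup $N\ne K$ such that, for typical matched triples,
$n_t(\sigma)\in N$ for all $t$ and $\sigma$.
\end{prop}

\begin{proof}
Ideals of $\kk$ correspond to closed normal subgroups with simply connected
quotients, and matched triples project to matched triples. So we may assume that
$(\kk,a)$ is minimal. For a typical matched triple, let
\[
\cF=\{F\in\cS:F(x\gamma(\sigma))=F(x\tg(\sigma))
\text{ for all }x\in K,\ \sigma\in[0,1]\}.
\]
This algebra contains the endpoint functions. By Lemma \ref{l.qv} and continuity
in $\sigma$, it is closed under $\Gamma$.

If $\kk$ is not semisimple, apply Proposition \ref{p.abelian} to $x\gamma(\sigma)$
and $x\tg(\sigma)$ for all $x$. We may then take
$N=\{n\in K:f(xn)=f(x)\text{ for all }x\in K\}$.

Suppose $\kk$ is semisimple. For rational $\sigma\in(0,1)$, the paths
$x\gamma(\sigma)$ and $x\tg(\sigma)$ are thin by Lemma \ref{l.paths}(2).
Proposition \ref{p.weyl}, formula \eqref{e.fourier}, and continuity in $\sigma$
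show that every $F_\chi$ belongs to $\cF$. Propositions \ref{p.dense} and
\ref{p.rigid} now give $\gamma_t(\sigma)\cdot a=\tg_t(\sigma)\cdot a$ for rational
$\sigma\in(0,1)$, and hence for all $\sigma$. So we may take $N$ to be the
stabilizer of $a$.
\end{proof}

\begin{thm}\label{t.history}
Let $K$ be any connected Lie group. For typical matched triples,
$\beta^\perp(\omega)=\beta^\perp(\tilde\omega)$ on $[0,T]\times[0,1]$.
\end{thm}

\begin{proof}
We use induction on $\dim V$. There is nothing to prove if $a$ is invariant, so
assume that it is not. Paths starting at $e$ lift uniquely to the universal cover,
so we may assume that $K$ is simply connected.

Consider the closed subgroups which contain all $n_t(\sigma)$ for typical matched
triples. This class is stable under finite intersections. It is also stable under
passing to the identity component, since $n$ is continuous and $n_t(0)=e$. So a
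connected member $N$ of least dimension is contained in every member. Note that
$N$ is deterministic, and that $N\ne K$ by Proposition \ref{p.seed}. Let $\nn$ be
its Lie algebra, and put
\[
V_2=V\cap\nn,\qquad V_1=V\ominus V_2=a\nn^\circ .
\]
Then $V_1\ne0$, since $V$ generates $\kk$. Let $\mathcal A$ be the space of smooth
right $N$-invariant functions on $K$. For typical matched triples,
$f(\gamma_t(\sigma))=f(\tg_t(\sigma))$ for all $f\in\mathcal A$. Below, elements
of $\kk$ act on functions as left invariant vector fields.

\emph{Step 1. $N$ is normal.} Let $f,f_0\in\mathcal A$. Use \eqref{e.cross} to
compute the covariation in $t$ of $f(\gamma_t(\sigma))$ and
$f_0(\gamma_t(\sigma_0))$, and divide by $r(\sigma,\sigma_0)>0$. We find that
\[
\sum_i(X_if)(\gamma_t(\sigma))\,(X_if_0)(\gamma_t(\sigma_0))
\]
is unchanged when $\gamma$ is replaced by $\tg$. Now let $\sigma_0\to0$. The
vectors $\sum_i(X_if_0)(e)X_i$ fill $V_1$, so
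\[
(Xf)(\gamma_t(\sigma))=(Xf)(\tg_t(\sigma))\qquad
\text{for all }X\in V_1,\ f\in\mathcal A .
\]
Applying this to the left translates of $f$ shows that $Xf$ is right invariant
under every $n_t(\sigma)$. By the minimality of $N$, $Xf\in\mathcal A$.

Since $V_2$ annihilates $\mathcal A$, it follows that $V$, and hence $\kk$,
preserves $\mathcal A$. Then $[\kk,\nn]$ annihilates $\mathcal A$, so
$[\kk,\nn]\subset\nn$.

\emph{Step 2. The $V_1$-components of $\beta(\omega)$ and $\beta(\tilde\omega)$
agree.} The paths $\gamma(\sigma)$ and $\tg(\sigma)$ have the same image in the
group $K/N$. So, for fine partitions, their increments $\Delta_j$ agree modulo
$\nn$. Now use \eqref{e.tvar} and continuity in $\sigma$.

\emph{Step 3. $[V_1,V_2]=0$.} Apply Lemma \ref{l.qv} to an endpoint function and
to $\int_0^T\psi(t)f(\gamma_t)\,dt$, where $f\in\mathcal A$ and $\psi$ is smooth.
Their $\Gamma$ is $\int_0^T\psi(t)\,C_t(\xi,\eta_t)\,dt$, where $\eta_t$ is the
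right trivialized differential of $f$ at $\gamma_t$. This differential is the
same at $\tg_t$, and for a given $t$ it can be any element of $\nn^\circ$. Hence
$C_t\eta=\tilde C_t\eta$, and so $c_t\eta=\tilde c_t\eta$, for all
$\eta\in\nn^\circ$.

Since $N$ acts trivially on $\nn^\circ$, this says that $\Ad(n_t(\sigma))$ fixes
$a\nn^\circ=V_1$ pointwise. By minimality, so does $\Ad(N)$.

\emph{Step 4.} Let $K_1$ and $K_2$ be the connected Lie subgroups generated by
$V_1$ and $V_2$. They commute, so $g=g^1g^2$, where $g^l$ is driven by the
$V_l$-component of $\beta$. By Step 2, $g^1(\omega)=g^1(\tilde\omega)$, and
therefore $g^2_T(\omega)=k\,g^2_T(\tilde\omega)$. In particular $k$ is a
continuous path in $K_2$, and it has finite energy there. So the triple is matched
for $(K_2,V_2)$.

Let $\bb_2$ be the ideal $\bb$ associated with $(K_2,V_2)$. By induction, the
components of $\beta(\omega)$ and $\beta(\tilde\omega)$ in $V_2\ominus\bb_2$ agree.
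As $\bb_2$ commutes with $V_1$, it is an ideal of $\kk$ contained in $V\cap\st$.
So $\bb_2\subset\bb$, which completes the proof.
\end{proof}

\begin{cor}[The endpoint determines the history]\label{c.history}
There is a Borel map $\Psi$ on $G$ such that $\beta^\perp=\Psi(g_T)$ almost surely.
If $\bb=0$, then $g_T$ and $\{g_t\}_{t\le T}$ generate the same completed
$\sigma$-field.
\end{cor}

\begin{proof}
Let $\Omega_0$ be the set provided by Theorem \ref{t.history}. By Lusin's theorem,
there are increasing compact sets $\Omega_j\subset\Omega_0$, whose union has full
measure, such that $g_T$ is continuous on each $\Omega_j$. Taking $k\equiv e$
shows that $\beta^\perp$ factors through $g_T$ on $\bigcup_j\Omega_j$. The
resulting map $\Psi$ is continuous on each compact set $g_T(\Omega_j)$. Extend it
by zero.
\end{proof}

\subsection{Quasi-invariance and singularity}

In the path case, let $G_B\subset G_{CM}$ be the group of finite energy based
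paths in $B$. In the loop case, let it be the group of finite energy based loops
in $B$ which are contractible in $B$.

We use the following known result. If a connected Lie group carries a bi-invariant
Riemannian metric, then the heat kernel measure on its based loop group is
quasi-invariant under left and right translation by contractible finite energy
loops \cite{Dr}. The same holds for finite energy elements of the based path
group. There the heat kernel measure is Wiener measure \cite{DS}, and Girsanov's
theorem applies.

\begin{thm}[Cameron--Martin theorem for $\nu_T$]\label{t.qi}
Let $K$ be a connected Lie group, let $V\subset\kk$ be a generating subspace with
an inner product, and let $T>0$.
\begin{enumerate}
\item If $k\in G_B$, the left and right translates of $\nu_T$ by $k$ are
equivalent to $\nu_T$.
\item If $k\in G_{CM}\setminus G_B$, they are singular to $\nu_T$. In fact, there
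is one Borel set $E\subset G$ with $\nu_T(E)=1$ such that
\[
kE\cap E=Ek\cap E=\emptyset\qquad\text{for all }k\in G_{CM}\setminus G_B .
\]
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{e.commute}, $g_t=b_tg_t^\perp$. Here $b$ is driven by the $\bb$-component
of $\beta$, and $g^\perp$ is driven by $\beta^\perp$. The two factors are
independent, and $g^\perp$ commutes with $B$. The metric on $B$ is bi-invariant.
So for $k\in G_B$, the laws of $kb_T$ and $b_Tk$ are equivalent to the law of
$b_T$. This proves (1).

For (2), choose the sets $\Omega_j$ of the previous proof so that the
factorization holds on them, and let $E_0=\bigcup_jg_T(\Omega_j)$. Suppose that
$k\in G_{CM}$ and $kE_0\cap E_0\neq\emptyset$. Then there is a matched triple
$(\omega,\tilde\omega,k)$ with $\omega,\tilde\omega\in\Omega_0$. By Theorem
\ref{t.history}, $g^\perp(\omega)=g^\perp(\tilde\omega)$, and so
$k=b_T(\omega)b_T(\tilde\omega)^{-1}$. The homotopy
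$t\mapsto b_t(\omega)b_t(\tilde\omega)^{-1}$ shows that $k\in G_B$.

Finally, $t\mapsto g_T^{-1}g_{T-t}$ is again a Brownian motion on $G$, so $\nu_T$
is invariant under inversion. The set $E=E_0\cap E_0^{-1}$ has the required
properties.
\end{proof}

\begin{cor}\label{c.converse}
The measure $\nu_T$ is quasi-invariant under all contractible elements of
$G_{CM}$ if and only if $V=\kk$ and the inner product is $\Ad(K)$-invariant.
\end{cor}

\begin{proof}
Both conditions are equivalent to $\bb=\kk$.
\end{proof}

The Wang type Harnack inequality and the strong Feller property on the
Cameron--Martin subgroup, both proved for Heisenberg-like groups in \cite{BGM},
fail together with quasi-invariance. Let $P_Tf(k)=\int_Gf(kx)\,\nu_T(dx)$.

\begin{cor}
Suppose that $a$ is not invariant. Then $P_T1_E(e)=1$, while $P_T1_E(k)=0$ for all
$k\in G_{CM}\setminus G_B$. So for such $k$ no inequality
$(P_Tf)^p(e)\le C\,P_T(f^p)(k)$ holds for all bounded Borel $f\ge0$. Moreover,
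$s\mapsto P_T1_E(\exp sh)$ is discontinuous at $0$ for every nonzero finite energy
based path, respectively loop, $h$ in $V\ominus\bb$.
\end{cor}

\begin{proof}
This follows from Theorem \ref{t.qi}(2). For the last claim, note that
$k=\exp sh$ satisfies $k^{-1}\dot k=s\dot h+O(s^2)$ in $L^2$. So $k\notin G_B$ for
small $s\ne0$.
\end{proof}

\begin{example}[Infinite-dimensional center]\label{ex.heis}
Let $K$ be the three-dimensional Heisenberg group with its usual horizontal plane.
Its path group is $W\times\mathcal C$, where $W$ and $\mathcal C$ are the spaces of
continuous paths starting at $0$ in $\R^2$ and in $\R$. The group law is
\[
(w,c)(w',c')=\big(w+w',\ c+c'+\tfrac12\varpi(w,w')\big),\qquad
\varpi(w,w')=w_1w_2'-w_2w_1',
\]
where the products are pointwise. The form $\varpi$ is continuous, skew-symmetric,
and surjective. The process \eqref{e.sde} is
$\big(\beta_t,\frac12\int_0^t\varpi(\beta_s,d\beta_s)\big)$, where $\beta_t$ is
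Brownian motion on the classical Wiener space $W$.

This is the construction of \cite{BGM,DEM} with an infinite-dimensional center.
If a Hilbert space is preferred, $\mathcal C$ may be enlarged to $L^2[0,1]$, in
which $\varpi$ has dense range. Here $\bb=0$. So the heat kernel measure is
singular to its translate by every nontrivial finite energy element, and in
particular by $(h,0)$ for every nonzero $h$ in the Cameron--Martin space of $W$.
\end{example}

\end{document}
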